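\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mn}{\mathfrak n}
\newcommand{\mz}{\mathfrak z}
\newcommand{\mv}{\mathfrak v}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mk}{\mathfrak k}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mc}{\mathfrak c}
\newcommand{\mgg}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
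\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}

\begin{document}

\title{Killing forms of arbitrary degree on $2$-step nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Killing forms of degree $k\ge 2$ on simply connected $2$-step nilpotent Lie groups with a left-invariant Riemannian metric. There is no restriction on the degree or on the center, and the forms are not assumed to be invariant. If the group $N$ is de Rham irreducible, every such form turns out to be left-invariant, and for $4\le k<\dim N$ it vanishes unless $k$ is odd and $N$ is a Heisenberg group. For general $N$ we compute the dimension of the space of Killing $k$-forms in terms of the de Rham factors.
\end{abstract}

\maketitle

\section{Introduction}

A differential form $\alpha$ on a Riemannian manifold is a Killing form if $\nabla\alpha$ is again a differential form. Equivalently, the contraction of $\alpha$ with the velocity of any geodesic is parallel along that geodesic. In degree one these are the duals of Killing vector fields. In higher degree, non-parallel examples are scarce. They occur for instance on spheres and on Sasakian, nearly K\"ahler and naturally reductive manifolds \cite{Se}, while several classes of manifolds are known to carry none \cite{BMS}.

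On a Lie group with a left-invariant metric, the Killing equation for left-invariant forms is a linear system on the Lie algebra. For a $2$-step nilpotent group $N$, the case of $2$-forms was studied in \cite{BDS} and \cite{AD}, and V.~del Barco and A.~Moroianu solved the system in degrees $2$ and $3$ \cite{dBM1}. In \cite{dBM2} they reduced the problem in every degree to de Rham irreducible groups, and solved it when the center has dimension at most $2$. They also expressed doubts that larger centers could be handled by standard methods. To our knowledge, the case of degree at least $4$ and center of dimension at least $3$ has remained open (see the survey \cite{HO}). All these results concern left-invariant forms only.

Our main result, Theorem \ref{main}, classifies all Killing forms of degree $k\ge2$ on all simply connected $2$-step nilpotent Riemannian Lie groups. Suppose that $(N,g)$ is irreducible and $2\le k<\dim N$. Then every Killing $k$-form is left-invariant, the space of these forms has dimension at most one, and it is non-zero exactly in the following cases:
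\begin{itemize}
\item $k=2$ and $N$ has a bi-invariant orthogonal complex structure;
\item $k=3$ and $(N,g)$ is naturally reductive;
\item $k\ge5$ is odd and $N$ is a Heisenberg group.
\end{itemize}
The three families come from \cite{dBM1,dBM2}. What is new is that there are no other invariant Killing forms (Theorem \ref{inv}), and that the only non-invariant ones come from the Euclidean factor. As a consequence we also obtain all Killing forms of degree at least $2$ on compact $2$-step nilmanifolds.

As in \cite{dBM1,dBM2}, we split a form according to its degree in the central directions. In Section \ref{s4} we study the first non-parallel component, and show that its stabilizer would be transitive on a sphere unless this component is purely central. The classification of transitive groups rules out the first possibility. In Section \ref{s5} we exclude the second one for $k\ge4$, using the skew-torsion holonomy theorem \cite{OR,Na} and two opposite inequalities. Section \ref{s6} removes the invariance assumption. Nilpotent groups of higher step are not treated here.

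\section{Preliminaries: forms on $2$-step nilpotent Lie groups}

In this section we express the Levi-Civita connection through a few operators on the exterior algebra and list the relations between them.

Let $(N,g)$ be a simply connected, non-abelian, $2$-step nilpotent Lie group with a left-invariant metric, and let $\mn$ be its Lie algebra. We set $\mz:=[\mn,\mn]$ and $\mv:=\mz^\perp$. The formula $g(j(z)x,y)=g(z,[x,y])$ defines an injective linear map $j:\mz\to\so(\mv)$. We fix orthonormal bases $\{e_i\}$ of $\mv$ and $\{z_t\}$ of $\mz$, and write $j_t:=j(z_t)$.

The de Rham decomposition $N=\R^d\times N_1\times\dots\times N_s$ corresponds to an orthogonal decomposition $\mn=\ma\oplus\mn_1\oplus\dots\oplus\mn_s$ into ideals, where $\ma=\bigcap_t\ker j_t\subset\mv$ and each $\mn_i$ is {\em irreducible}, that is, not an orthogonal sum of two non-zero ideals \cite[Theorem 2.4]{dBM2}. If $\mn$ itself is irreducible, then $\ma=0$ and $\mz$ is the center.

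Left-invariant forms are identified with elements of $\Lambda\mn$. We denote by $\eps(u)$ and $\iota(u)$ the wedge product and the contraction with $u$, and put $\eps_t:=\eps(z_t)$, $\iota_t:=\iota(z_t)$. An endomorphism $A$ of $\mv$ acts on $\Lambda\mn$ by the derivation $A_*:=\sum_i\eps(Ae_i)\iota(e_i)$. We use the scalar product $\la A,B\ra=\tr(A^TB)$. If $A$ is skew-symmetric we write $\omega_A:=g(A\cdot,\cdot)$, so that $|\omega_A|^2=\frac12|A|^2$ and
\begin{equation}\label{comm}
[A_*,\eps(x)]=\eps(Ax),\qquad[A_*,\iota(x)]=\iota(Ax),\qquad A_*\omega_B=\omega_{[A,B]}.
\end{equation}
For $x\in\mv$ and $z\in\mz$ we define
$$J_z:=j(z)_*,\qquad E_x:=\sum_t\eps_t\,\iota(j_tx),\qquad F_x:=E_x^*=\sum_t\eps(j_tx)\,\iota_t,$$
as well as $J_t:=J_{z_t}$ and $D:=\sum_t\eps_tJ_t$. The operators $E_x$ commute with each other and with $\iota(y)$ for $y\in\mv$. The standard formulas for the connection \cite{Eb} and for the differential become
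\begin{equation}\label{nabla}
2\nabla_x=E_x-F_x,\qquad2\nabla_z=-J_z,\qquad\dd=-\sum_t\omega_{j_t}\wedge\iota_t.
\end{equation}

\begin{lm}
The following relations hold for $x\in\mv$, braces denoting anticommutators:
\begin{gather}
\sum_i\eps(e_i)E_{e_i}=D,\qquad\sum_i\eps(e_i)F_{e_i}=-2\dd,\label{r1}\\
\{D,\iota(x)\}=E_x,\qquad\{D^*,\eps(x)\}=F_x,\qquad\{\dd,\iota(x)\}=-F_x,\label{r2}\\
[D,E_x]=-\sum_t\eps_tE_{j_tx},\qquad\sum_iF_{e_i}^2=-\{D^*,\dd\}.\label{r3}
\end{gather}
\end{lm}

\begin{proof}
Equations \eqref{r1} and \eqref{r2} follow directly from \eqref{comm} and $\sum_ie_i\wedge Ae_i=2\omega_A$. Both sides of the first relation in \eqref{r3} equal $\sum_{s,t}\eps_s\eps_t\,\iota(j_sj_tx)$. Since $\sum_ij_se_i\wedge j_te_i=\omega_{[j_s,j_t]}$ and $D^*=-\sum_sJ_s\iota_s$, both sides of the second one equal $-\sum_{s,t}\omega_{[j_s,j_t]}\wedge\iota_s\iota_t$.
\end{proof}

\section{The Killing equation for invariant forms}

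In this section we recall the known results on invariant Killing forms and prove an identity for the norms of their components.

A $k$-form $\alpha$ is Killing if $\nabla_Y\alpha=\frac1{k+1}\iota(Y)\dd\alpha$ for all $Y$, or equivalently $\iota(Y)\nabla_Y\alpha=0$ for all $Y$. We will use the following results of del Barco and Moroianu.

\begin{teo}\label{known}
\begin{enumerate}
\item {\rm\cite[Corollary 3.5]{dBM2}} Every left-invariant Killing form on $N$ is the sum of left-invariant Killing forms on the $N_i$ and of a parallel form. The latter is a linear combination of forms $\theta\wedge\bigwedge_{i\in S}\vol_{\mn_i}$, with $\theta\in\Lambda\ma$ and $S\subset\{1,\dots,s\}$.
\item {\rm\cite[Proposition 4.7, Theorem 4.11]{dBM1}} If $\mn$ is irreducible, it has a non-zero Killing $2$-form if and only if it has a bi-invariant orthogonal complex structure $I$. The form is then a multiple of $g(I|_\mv\cdot,\cdot)+3g(I|_\mz\cdot,\cdot)$.
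\item {\rm\cite[Proposition 5.8, Theorem 5.11]{dBM1}} If $\mn$ is irreducible, it has a non-zero Killing $3$-form if and only if $(N,g)$ is naturally reductive. The form is then a multiple of $\sum_t\omega_{j_t}\wedge z_t+\gamma$, for a fixed $\gamma\in\Lambda^3\mz$.
\item {\rm\cite[Theorem 5.3]{dBM2}} If the center of $\mn$ is a line $\R z$, that is, if $\mn$ is a Heisenberg algebra, then its Killing forms of positive degree are the multiples of $z\wedge(\dd z)^l$, $l\ge0$.
\end{enumerate}
\end{teo}

For a form $\eta$ we denote by $\eta_p$ its component in $\Lambda^p\mv\otimes\Lambda\mz$. Let $\alpha\in\Lambda^k\mn$ and $\sigma:=\frac2{k+1}\dd\alpha$, so that $\sigma_{p+2}=\frac2{k+1}\dd\alpha_p$. By \eqref{nabla}, $\alpha$ is Killing if and only if, for all $p$, $z\in\mz$ and $x\in\mv$,
\begin{align}
J_z\alpha_p&=-\iota(z)\sigma_p,\label{A}\\
E_x\alpha_{p+2}-F_x\alpha_p&=\iota(x)\sigma_{p+2}.\label{B}
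\end{align}
An equivalent system appears in \cite[Section 4]{dBM2}. From \eqref{A} we get
\begin{equation}\label{D}
D\alpha_p=-(k+1-p)\sigma_p,\qquad D^*\alpha_p=0.
\end{equation}

\begin{pro}\label{norm}
If $\alpha\in\Lambda^k\mn$ is Killing and $q=k-p$, then
\begin{equation}\label{eqnorm}
\sum_i|F_{e_i}\alpha_p|^2=\frac{(k+1)(q+1)}2\,|\sigma_{p+2}|^2.
\end{equation}
In particular, if $\sigma_{p+2}=0$ then $F_x\alpha_p=0$ and $E_x\alpha_{p+2}=0$ for all $x\in\mv$.
\end{pro}

\begin{proof}
By \eqref{r3} and \eqref{D},
$$\sum_i\la E_{e_i}\alpha_{p+2},F_{e_i}\alpha_p\ra=-\la D\alpha_{p+2},\dd\alpha_p\ra=\frac{(q-1)(k+1)}2|\sigma_{p+2}|^2.$$
By \eqref{r1}, $\sum_i\la\iota(e_i)\sigma_{p+2},F_{e_i}\alpha_p\ra=-(k+1)|\sigma_{p+2}|^2$. Subtracting and using \eqref{B} gives \eqref{eqnorm}. The last assertion follows from \eqref{eqnorm} and \eqref{B}.
\end{proof}

\section{The lowest component of an invariant Killing form}\label{s4}

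In this section $\mn$ is irreducible. We prove that an invariant Killing form which is not annihilated by all the $J_z$ has a non-zero component in $\Lambda^k\mz$.

Write $\mv=\bigoplus_a\mv_a$ as an orthogonal sum of irreducible $j(\mz)$-invariant subspaces, which we call {\em blocks}. Their dimensions $n_a$ are at least $2$. Let $j^a(z)$ be the restriction of $j(z)$ to $\mv_a$, extended by zero, and let $\mz_a:=[\mv_a,\mv_a]=(\ker j^a)^\perp\neq0$. Replacing $j$ by $j^a$ in the formulas for $\dd$ and $D$ gives operators $\dd_a$ and $D_a$, whose sums over $a$ are $\dd$ and $D$.

\begin{lm}\label{div}
If $J_z\psi=0$ and $E_x\psi=0$ for all $z\in\mz$ and $x\in\mv$, then $\zeta\wedge\iota(w)\psi=0$ for all $w\in\mv_a$ and $\zeta\in\mz_a$.
\end{lm}

\begin{proof}
Let $\mathcal A$ be the complex unital algebra generated by the $j_t$, and let $V\subset\mv_a^\C$ be an irreducible $\mathcal A$-module. Then $V+\bar V=\mv_a^\C$. Commuting $E_x$ repeatedly with the $J_z$ shows that $\sum_t\eps_t\,\iota(uj_tx)\psi=0$ for all $u\in\mathcal A$ and $x\in V$. By Burnside's theorem we can take $u|_V=f(\cdot)w$ with arbitrary $f\in V^*$ and $w\in V$. Thus
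$$\Big(\sum_tf(j_tx)z_t\Big)\wedge\iota(w)\psi=0.$$
The vectors in parentheses span the annihilator of $Z:=\{\zeta\in\mz^\C\mid j(\zeta)V=0\}$. The adjoint of $j(\zeta)|_V$ is $-j(\bar\zeta)|_V$, so $Z$ is stable under conjugation. Hence $Z=(\ker j^a)^\C$, and its annihilator is $\mz_a^\C$. The same applies to $\bar V$.
\end{proof}

For the rest of the section, $\alpha\in\Lambda^k\mn$ is a Killing form with $J_z\alpha\ne0$ for some $z$. Let $p$ be minimal such that $\sigma_{p+2}\neq0$. By \eqref{A}, $q:=k-p\ge2$. Put $\psi:=\alpha_p$, $\varphi:=\alpha_{p+2}$ and $\rho:=\sigma_{p+2}=\frac2{k+1}\dd\psi$. Since $\sigma_p=0$, Proposition \ref{norm} and \eqref{A}--\eqref{B} give
\begin{equation}\label{sys}
J_z\psi=0,\quad E_x\psi=0,\quad J_z\varphi=-\iota(z)\rho,\quad E_x\varphi-F_x\psi=\iota(x)\rho.
\end{equation}

Fix a block $\mv_a$ and denote by $\eta^{(r)}$ the component of a form $\eta$ of degree $r$ in $\mv_a$. We wedge the last equation with $x$ and sum over an orthonormal basis of $\mv_a$. This gives $r\rho^{(r)}=D_a\varphi^{(r)}+2\dd_a\psi^{(r-2)}$. The operator $D_a$ vanishes on forms of degree $n_a$ in $\mv_a$, whence
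\begin{equation}\label{full}
n_a\,\rho^{(n_a)}=2\,\dd_a\psi^{(n_a-2)}.
\end{equation}

We will show that $\psi^{(r)}=0$ for $0<r<n_a$. To this end we introduce the positive definite endomorphism $C:=-\sum_t(j^a_t)^2$ of $\mv_a$ and the self-adjoint endomorphism $T(X):=-\sum_tj_t^aXj_t^a$ of $\so(\mv_a)$.

\begin{lm}\label{block}
Assume that $\psi^{(r)}\ne0$ for some $0<r<n_a$, and let $r$ be maximal with this property. Then $q=\dim\mz_a$ and $\psi^{(r)}=\vol_{\mz_a}\wedge\chi$, where $\chi\in\Lambda\mv$ is annihilated by all the $J_z$. Moreover:
\begin{enumerate}
\item $\big(T(X)+\frac2{q+1}CX\big)_*\chi=0$ for every $X\in\so(\mv_a)$;
\item the forms $\Omega_w:=\omega_{j^a(w)}\wedge\chi$, $w\in\mz_a$, are not all zero;
\item if $z,w\in\mz_a$ are non-zero and orthogonal, then $\Omega_w\in\im J_z$.
\end{enumerate}
\end{lm}

\begin{proof}
Put $\psi':=\psi^{(r)}$, $\varphi':=\varphi^{(r+2)}$ and $\rho':=\rho^{(r+2)}$. These forms satisfy \eqref{sys} for $x\in\mv_a$ and $z\in\mz$. We have $\rho'=c\,\dd_a\psi'$ for some $c>0$. Indeed, this follows from the maximality of $r$ if $r+2<n_a$ and from \eqref{full} if $r+2=n_a$, and both sides vanish if $r+2>n_a$.

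Choose the basis $\{z_t\}$ adapted to $\mz_a$. Since $r>0$, Lemma \ref{div} gives $\zeta\wedge\psi'=0$ for $\zeta\in\mz_a$. Hence $\psi'=\vol_{\mz_a}\wedge\chi$ with $\chi\in\Lambda(\mv\oplus\mz_a^\perp)$ annihilated by the $J_z$, and
\begin{equation}\label{delta}
\eps_s\iota_t\psi'=\delta_{st}\psi'\qquad\text{for }z_s,z_t\in\mz_a.
\end{equation}
In particular $D\rho'=-c\sum_{s,t}\omega_{[j^a_s,j^a_t]}\wedge\eps_s\iota_t\psi'=0$. We also have $D\varphi'=-(q-1)\rho'$.

We now apply $D$ to the equation $E_x\varphi'-F_x\psi'=\iota(x)\rho'$, where $x\in\mv_a$. By \eqref{r2}, \eqref{r3} and \eqref{delta},
\begin{align*}
DE_x\varphi'&=-(q-1)E_x\rho'-\sum_t\eps_t\big(F_{j_tx}\psi'+\iota(j_tx)\rho'\big)=-qE_x\rho'-Cx\wedge\psi',\\
DF_x\psi'&=\sum_{s,t}\eps_s\,\eps(j_sj_tx)\,\iota_t\psi'=Cx\wedge\psi',\qquad D\iota(x)\rho'=E_x\rho'.
\end{align*}
Therefore
\begin{equation}\label{Erho}
(q+1)E_x\rho'=-2\,Cx\wedge\psi'.
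\end{equation}
As $r<n_a$, this shows that $\rho'\neq0$. Since $\rho'=-c\sum_t\Omega_{z_t}\wedge\iota_t\vol_{\mz_a}$ up to sign, we obtain (2).

For $x,y\in\mv_a$, equations \eqref{delta} and \eqref{Erho} give
$$E_yE_x\varphi'=E_yF_x\psi'+\iota(x)E_y\rho'=\sum_t\iota(j_ty)\eps(j_tx)\psi'-\frac2{q+1}\iota(x)\eps(Cy)\psi'.$$
The left hand side is symmetric in $x$ and $y$. Skew-symmetrizing the right hand side yields (1) for $X=g(y,\cdot)x-g(x,\cdot)y$, hence for all $X$.

If $z\perp\mz_a$ then $J_z\rho'=0$, so $J_z^2\varphi'=0$. As $J_z$ is skew-symmetric, $\iota(z)\rho'=-J_z\varphi'=0$. Since $\rho'\ne0$, it follows that $\chi\in\Lambda\mv$ and $q=\dim\mz_a$. Finally, for (3) we may assume that $z=z_1$ and $w=z_2$, and we compare the coefficients of $\iota_1\iota_2\vol_{\mz_a}$ in $J_1\varphi'=-\iota_1\rho'$.
\end{proof}

We need the classification of Montgomery--Samelson and Borel \cite{MS,Bo}. A proper compact connected subgroup of ${\rm SO}(n)$ which is transitive on the unit sphere has one of the following Lie algebras, in its standard or spin representation:
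\begin{itemize}
\item $\su(m)$ or $\uu(m)$, with $n=2m$ and $m\ge3$;
\item $\syp(m)$, $\syp(m)\oplus\uu(1)$ or $\syp(m)\oplus\syp(1)$, with $n=4m$;
\item $\mgg_2$, $\spin(7)$ or $\spin(9)$, with $n=7$, $8$ or $16$ respectively.
\end{itemize}
Their normalizers in $\so(n)$ are $\uu(m)$ in the first case and $\syp(m)\oplus\syp(1)$ in the second. The last three algebras are their own normalizers.

\begin{pro}\label{zerofull}
For every block $\mv_a$ we have $\psi^{(r)}=0$ for $0<r<n_a$.
\end{pro}

\begin{proof}
Suppose not, and let $r$ and $\chi$ be as in Lemma \ref{block}. In this proof we write $j$ for $j^a$ and $n$ for $n_a$. Let $\mh\subset\so(\mv_a)$ be the Lie algebra generated by $j(\mz_a)$. It acts irreducibly and normalizes $\mgg:=\{Y\in\mathfrak{gl}(\mv_a)\mid Y_*\chi=0\}$.

{\em Step 1: $C$ is a scalar.} The symmetric form $\la\iota(x)\chi,\iota(y)\chi\ra$ on $\mv_a$ is $\mh$-invariant, hence a multiple of $g$. So $\la Y_*\chi,\chi\ra$ is a multiple of $\tr Y$, and
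$$|Y^T_*\chi|^2-|Y_*\chi|^2=\la[Y,Y^T]_*\chi,\chi\ra=0.$$
Thus $\mgg$ is stable under transposition. Taking symmetric parts in Lemma \ref{block}(1), we get $[C,X]\in\mgg$ for all $X\in\so(\mv_a)$. If $x,y$ are eigenvectors of $C$ for distinct eigenvalues, it follows that $(\eps(x)\iota(y)+\eps(y)\iota(x))\chi=0$. In an orthonormal eigenbasis, each monomial of $\chi$ then contains both $x$ and $y$ or neither. If $C$ were not a scalar, each monomial would contain all of this basis or none of it, contradicting $0<r<n$.

{\em Step 2: transitivity.} Let $\mk:=\mgg\cap\so(\mv_a)$. This is the Lie algebra of a compact group, and $\mk\ne\so(\mv_a)$ because $0<r<n$. It contains the image of the self-adjoint map $T+\frac{2C}{q+1}$, so
\begin{equation}\label{neg}
T=-\frac{2C}{q+1}<0\qquad\text{on }\mk^\perp\neq0.
\end{equation}
For $X=g(y,\cdot)x-g(x,\cdot)y$ we have $\la T(X),X\ra=2|[x,y]|^2\ge0$. So $\mk^\perp$ contains no non-zero element of this type. This means that $\mk\,x=x^\perp$ for all $x\neq0$, and therefore $\mk$ belongs to the above list. Note also that every $X\in\so(\mv_a)$ commuting with $\mh$ satisfies $T(X)=CX$, and so lies in $\mk$ by \eqref{neg}.

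{\em Step 3: the position of $\mh$.} Suppose that $\mk$ is $\su(m)$ or $\uu(m)$. Then $\mh\subset\uu(m)$ commutes with the complex structure $I$, so $\mk=\uu(m)$. Hence $\chi=\omega_I^l\wedge\chi_0$, where $0<l<m$ and $\chi_0$ has degree $0$ in $\mv_a$. The form $\omega_I\wedge\chi$ is non-zero and annihilated by the $J_z$. By Lemma \ref{block}(3) and $q\geq 2$, it is orthogonal to every $\Omega_w$. The function $A\mapsto\la\omega_A\wedge\chi,\omega_I\wedge\chi\ra$ on $\uu(m)$ is invariant and non-zero, so its kernel is $\su(m)$. Thus $\mh\subset\su(m)$.

Suppose next that $\mk$ is in the second line of the list. Write $j=j'+j''$, with values in $\syp(m)$ and $\syp(1)$ respectively. In the identity
$$-C=\sum_t(j_t')^2+\sum_t(j''_t)^2+2\sum_tj'_tj''_t,$$
all terms but the last are $\syp(1)$-invariant. The last one lies in the subspace $\syp(m)\otimes\syp(1)$ of $\mathfrak{gl}(\mv_a)$, which contains no invariants. Hence $\sum_tj_t'\otimes j_t''=0$. Equivalently, there is an orthogonal splitting $\mz_a=Z'\oplus Z''$ with $j(Z')\subset\syp(m)$ and $j(Z'')\subset\syp(1)$. If $z$ and $w$ are non-zero and lie in different summands, then $J_z\Omega_w=0$ and $\Omega_w\in\im J_z$, so $\Omega_w=0$. By Lemma \ref{block}(2), one of $Z'$, $Z''$ is zero.

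If $Z'=0$, then $q\in\{2,3\}$ and $\mh=\syp(1)$. Irreducibility forces $m=1$, and the $\mh$-module $\mk^\perp$ equals $\mh$. The trace of $T$ on $\mh$ is $-C$, so \eqref{neg} gives $q=5$, which is absurd. Thus $Z''=0$ and $\mh\subset\syp(m)$. It follows that $\mk=\syp(m)\oplus\syp(1)$, and $m\ge2$ since $\mk\ne\so(4)$.

{\em Step 4: the trace of $T$.} In all cases $\mh$ now lies in a simple ideal $\mk_0$ of $\mk$, namely $\su(m)$, $\syp(m)$, $\mgg_2$, $\spin(7)$ or $\spin(9)$. Let $\kappa$ be the ratio of the trace forms of $\mk_0$ on $\mk^\perp$ and on $\mv_a$. Since $2T=2C+\sum_t\ad_{j_t}^2$ and $\sum_t\tr j_t^2=-nC$, we get
$$2\tr(T|_{\mk^\perp})=C\,(2\dim\mk^\perp-\kappa n).$$
The values are as follows (in the second row we give the complexification of $\mk^\perp$):
$$\begin{array}{c|c|c|c|c|c}
\mk_0&n&\mk^\perp&\dim\mk^\perp&\kappa&2\dim\mk^\perp-\kappa n\\\hline
\su(m)&2m&\Lambda^2\C^m&m(m-1)&m-2&2m\\
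\syp(m)&4m&(\Lambda^2_0\C^{2m})^{\oplus3}&3(2m+1)(m-1)&3(m-1)&6(m-1)\\
\mgg_2&7&\R^7&7&1&7\\
\spin(7)&8&\R^7&7&1&6\\
\spin(9)&16&\Lambda^3\R^9&84&21/2&0
\end{array}$$
The trace is never negative, which contradicts \eqref{neg}.
\end{proof}

\begin{cor}\label{p0}
If $\mn$ is irreducible and $\alpha\in\Lambda^k\mn$ is a Killing form with $J_z\alpha\ne0$ for some $z$, then $\alpha_0\neq0$.
\end{cor}

\begin{proof}
We show that $p=0$. If all the $J_z$ annihilated $\rho$, we would have $J_z^2\varphi=0$, hence $\iota(z)\rho=0$ for all $z$. This is impossible, since $\rho\ne0$ has degree $q-1\ge1$ in $\mz$. On the other hand, the $J_z$ annihilate $\dd_b\psi$ whenever $n_b=2$. So there is a block with $n_a\ge3$ and $\dd_a\psi\neq0$.

By Proposition \ref{zerofull}, $\psi$ has degree $0$ or full degree in each block. Therefore $\frac2{k+1}\dd_a\psi$ is the component of $\rho$ of degree $2$ in $\mv_a$. If $p>0$, this component has a non-zero part of full degree in another block $\mv_b$. But by \eqref{full}, applied to $\mv_b$, the part of $\rho$ of full degree in $\mv_b$ only has degrees $0$ and $n_a$ in $\mv_a$. This is a contradiction.
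\end{proof}

\section{Invariant Killing forms of degree $k\ge4$}\label{s5}

In this section we prove that the Heisenberg algebras are the only irreducible ones with non-parallel Killing forms of degree $k\ge4$. We keep the assumption that $\mn$ is irreducible, and start with the case not covered by Corollary \ref{p0}.

\begin{pro}\label{heis}
Let $\alpha\in\Lambda^k\mn$ be a non-zero Killing form with $4\le k<\dim\mn$. If $J_z\alpha=0$ for all $z$, then $\dim\mz=1$.
\end{pro}

\begin{proof}
By \eqref{A} we have $\sigma=\sigma_{k+1}$. Proposition \ref{norm} gives $E_x\alpha=0$, and $F_x\alpha_p=0$ for $p\ne k-1$. So $\alpha-\alpha_{k-1}$ is parallel, hence zero by Theorem \ref{known}(1). We can thus view $\alpha$ as a $(k-1)$-form on $\mv$ with values in $\mz$.

By Lemma \ref{div}, if one argument lies in $\mv_a$, the value of this form is collinear with every vector of $\mz_a$. For a line $L=\R\zeta_L\subset\mz$, let $\mv_L$ be the sum of the blocks with $\mz_a=L$. We obtain $\alpha=\sum_L\zeta_L\wedge\beta_L$ with $\beta_L\in\Lambda^{k-1}\mv_L$. By \eqref{B} we have $\iota(x)F_x\alpha=0$, that is,
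$$\sum_Lj(\zeta_L)x\wedge\iota(x)\beta_L=0\qquad\text{for all }x\in\mv.$$
Fix $L$ with $\beta_L\ne0$, and write $x=x'+x''$ with $x'\in\mv_L$ and $x''\perp\mv_L$. Since $k-2\ge2$, the component of degree $k-2$ in $\mv_L$ of this equation is $j(\zeta_L)x''\wedge\iota(x')\beta_L=0$. So $j(\zeta_L)$ vanishes on $\mv_L^\perp$. Consequently $\mv_L\oplus L$ and its orthogonal complement are ideals, and $\mz=L$.
\end{proof}

It remains to show that $\alpha_0=0$ when $k\ge4$. We will use the following consequence of the skew-torsion holonomy theorem of Olmos and Reggiani \cite{OR}, also proved by Nagy \cite{Na}. {\em Let $L\subsetneq{\rm SO}(W)$ be a compact connected group acting irreducibly on $W$. Then the $3$-forms on $W$ all of whose contractions with vectors lie in the Lie algebra of $L$ form a space of dimension at most one.}

\begin{lm}\label{model}
Suppose that $\mn$ has a Killing $k$-form with $k\ge4$ and $\alpha_0\ne0$. Then $\dim\mz=k$, and there is a representation of $\so(\mz)$ on $\mv$, whose standard generators $B_{st}=-B_{ts}\in\so(\mv)$ satisfy
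\begin{equation}\label{Bj}
[B_{st},j_u]=\delta_{su}j_t-\delta_{tu}j_s,\qquad\sum_tB_{st}j_t=-\frac{k-1}2\,j_s.
\end{equation}
Moreover, there is a Killing $k$-form with $\alpha_2=\frac2{k+1}\sum_{s<t}\omega_{B_{st}}\wedge\iota_t\iota_s\vol_\mz$.
\end{lm}

\begin{proof}
Let $G$ be the identity component of the group of orthogonal automorphisms of $\mn$. It acts on the space of Killing forms. Its Lie algebra consists of the pairs $(B,A)\in\so(\mv)\times\so(\mz)$ with $[B,j(z)]=j(Az)$ for all $z$. Let $\mc$ be the ideal of pairs with $A=0$. A complementary ideal has the form $\{(B_A,A)\mid A\in\ml\}$, where $\ml$ is the Lie algebra of the image $L$ of $G$ in ${\rm SO}(\mz)$.

Put $\gamma:=\alpha_0$. For $U\in\Lambda^{k-2}\mz$ define $B(U)\in\so(\mv)$ and $\Gamma(U)\in\so(\mz)$ by
$$g(B(U)x,y)=\tfrac{k+1}2\,\alpha(x,y,U),\qquad g(\Gamma(U)z,w)=\gamma(z,w,U).$$
Equation \eqref{A} for $p=2$ reads $[B(U),j(z)]=j(\Gamma(U)z)$. Hence
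\begin{equation}\label{c}
\Gamma(U)\in\ml,\qquad B(U)-B_{\Gamma(U)}\in\mc.
\end{equation}

Decompose $\mz$ orthogonally into irreducible $L$-modules. Each $\Gamma(U)$ preserves the summands, so $\gamma$ is a sum of $k$-forms on them. Let $W$ be a summand on which $\gamma$ is non-zero. The $3$-forms $\gamma(\cdot,\cdot,\cdot,u_4,\dots,u_k)$ with $u_i\in W$ have all their contractions in $\ml|_W$. They span a space of dimension at least $2$, since the contractions of a non-zero $4$-form are never all proportional. Thus $\ml|_W=\so(W)$.

The elements of $\ml$ vanishing on $W^\perp$ therefore form an ideal of $\so(W)$, which contains $\Gamma(\Lambda^{k-2}W)\neq0$. This ideal is all of $\so(W)$: either $\dim W\ge5$ and $\so(W)$ is simple, or $\dim W=k=4$ and $\Gamma(\Lambda^2W)=\so(W)$. So ${\rm SO}(W)\subset L$.

We now modify $\alpha$ by two averages. Choose an orthonormal basis of $W$ with $\gamma(z_1,\dots,z_k)\ne0$, and let $\Pi$ be the span of $z_1,\dots,z_k$. Lift each diagonal matrix $\delta={\rm diag}(\delta_1,\delta_2,\dots)\in{\rm SO}(W)$ to some $\tilde\delta\in G$, and replace $\alpha$ by $\sum_\delta\delta_1\cdots\delta_k\,\tilde\delta\alpha$. This removes all the monomials of $\gamma$ except $z_1\wedge\dots\wedge z_k$ and possibly some monomials of $\Lambda^k\Pi^\perp$. After rescaling,
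$$\gamma\in\vol_\Pi+\Lambda^k\Pi^\perp.$$
Next we average $\alpha$ over the compact connected subgroup $S\subset G$ with Lie algebra $\{(B_A,A)\mid A\in\so(\Pi)\}$. This does not change $\gamma$. The map $U\mapsto B(U)-B_{\Gamma(U)}$ in \eqref{c} is now $S$-equivariant, and $S$ acts trivially on $\mc$. So this map vanishes on $\Lambda^i\Pi\otimes\Lambda^{k-2-i}\Pi^\perp$ for $1\le i\le k-2$. For $s,t\le k$, let $B_{st}:=B_A$ with $A=g(z_s,\cdot)z_t-g(z_t,\cdot)z_s$. We obtain the first relation in \eqref{Bj}, and
$$\alpha_2\in\frac2{k+1}\sum_{s<t\le k}\omega_{B_{st}}\wedge\iota_t\iota_s\vol_\Pi+\Lambda^2\mv\otimes\Lambda^{k-2}\Pi^\perp.$$

Equation \eqref{B} for $p=0$ reads $E_x\alpha_2=\frac{k-1}{k+1}F_x\gamma$. Its components of degree $k-1$ in $\Pi$ give the second relation in \eqref{Bj}. Its components of degree $k-2$ in $\Pi$ give $B_{st}\,j(w)=0$ for $w\in\Pi^\perp$. Transposing and using \eqref{Bj}, we get $j(w)j_s=0$ for $s\le k$. Hence $\big(\sum_{s\le k}\im j_s\big)\oplus\Pi$ and its orthogonal complement are ideals, and $\mz=\Pi$.
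\end{proof}

\begin{lm}\label{lin}
Let $A_u,P_u\in\so(\mv)$, $1\le u\le r$, satisfy $\la A_u,A_w\ra=\mu\delta_{uw}$, $\la A_u,P_w\ra=0$ and $|P_u|^2=\nu$. Put $e:=\sum_{u,w}\tr(A_uA_wP_uP_w)$. Then
$$\sum_i\Big|\sum_uA_ue_i\wedge\omega_{P_u}\Big|^2=\frac{r\mu\nu}2-e,\qquad\Big|\sum_u\omega_{A_u}\wedge\omega_{P_u}\Big|^2=\frac{r\mu\nu}4-e,$$
and $e\ge-\frac12r\mu\nu$.
\end{lm}

\begin{proof}
The two equalities follow from the general formulas
\begin{align*}
\la x\wedge\omega_P,\,y\wedge\omega_{P'}\ra&=\tfrac12g(x,y)\la P,P'\ra-g(Py,P'x),\\
\la\omega_A\wedge\omega_P,\,\omega_{A'}\wedge\omega_{P'}\ra&=\tfrac14\big(\la A,A'\ra\la P,P'\ra+\la A,P'\ra\la P,A'\ra\big)-\tr(AA'PP').
\end{align*}
The $4$-tensor $R:=\sum_u(\omega_{A_u}\otimes\omega_{P_u}+\omega_{P_u}\otimes\omega_{A_u})$ has squared tensor norm $2r\mu\nu$. The $4$-form $\Xi:=\sum_u\omega_{A_u}\wedge\omega_{P_u}$ is the cyclic sum of $R$ over its first three arguments, and has squared tensor norm $24|\Xi|^2$. Hence $24|\Xi|^2\le18\,r\mu\nu$, which is the stated inequality.
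\end{proof}

\begin{pro}\label{alpha0}
If $\mn$ is irreducible and $k\ge4$, every Killing form $\alpha\in\Lambda^k\mn$ has $\alpha_0=0$.
\end{pro}

\begin{proof}
Otherwise we are in the situation of Lemma \ref{model}. The maps $z\mapsto j(z)$ and $A\mapsto B_A$ are equivariant under ${\rm Spin}(k)$, acting on $\so(\mv)$ by conjugation. Since $k\ge4$, it follows that the $j_s$ are orthogonal to each other and to all the $B_{tu}$. It also follows that, for distinct $s,t,u$, the numbers
\begin{gather*}
\mu:=|j_s|^2>0,\qquad\nu:=|B_{st}|^2,\qquad\xi:=|B_{st}j_u|^2,\\
\theta:=|B_{st}j_t|^2,\qquad\eta:=\la B_{st}j_t,B_{su}j_u\ra
\end{gather*}
do not depend on the indices.

{\em A lower bound for $\nu$.} We apply Lemma \ref{lin} to $A_t=j_t$ and $P_t=B_{1t}$, $2\le t\le k$. By \eqref{Bj} we have $j_uP_t=P_tj_u+\delta_{tu}j_1$ and $\sum_tj_tP_t=-\sum_tP_tj_t=\frac{k-1}2j_1$. Hence
$$e=\tr\Big(\sum_tj_tP_t\Big)^2+\sum_t\tr(j_1P_tj_t)=-\frac{(k-1)^2}4\mu+\frac{k-1}2\mu=-\frac{(k-1)(k-3)}4\mu.$$
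The inequality in the lemma gives
\begin{equation}\label{low}
\nu\ge\frac{k-3}2.
\end{equation}

{\em An upper bound for $\nu$.} Equation \eqref{eqnorm} for $p=2$ reads
$$(k+1)\sum_i|F_{e_i}\alpha_2|^2=2(k-1)|\dd\alpha_2|^2.$$
Up to sign and the factor $\frac2{k+1}$, the coefficients of $\iota_3\iota_2\iota_1\vol_\mz$ in $F_x\alpha_2$ and $\dd\alpha_2$ are $\sum_uA_ux\wedge\omega_{P_u}$ and $\sum_u\omega_{A_u}\wedge\omega_{P_u}$, where now $(A_u)=(j_1,j_2,j_3)$ and $(P_u)=(B_{23},B_{31},B_{12})$. For these families,
$$e=\sum_{u,w}\la P_uA_w,P_wA_u\ra=3\xi-6\eta.$$
All triples of indices contribute equally, so Lemma \ref{lin} gives
$$(k+1)\big(\tfrac32\mu\nu-e\big)=2(k-1)\big(\tfrac34\mu\nu-e\big),$$
that is,
\begin{equation}\label{up}
\mu\nu=(k-3)(2\eta-\xi).
\end{equation}
Taking norms in the second relation of \eqref{Bj} gives $\theta+(k-2)\eta=\frac{k-1}4\mu$. The skew-symmetric part of $B_{st}j_t$ is $-\frac12j_s$. Thus $\theta\ge\frac14\mu$ and $\eta\le\frac14\mu$, with equality only if $B_{st}j_t=-\frac12j_s$.

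Comparing \eqref{low} and \eqref{up}, we conclude that $\xi=0$ and $\eta=\frac14\mu$. For distinct $s,t,u$ we then have $j_uB_{st}=0$ and $j_uj_s=-2j_uB_{st}j_t=0$. By equivariance, $j(z)j(w)=0$ whenever $z\perp w$. Taking $z,w=z_1\pm z_2$ gives $j_1^2=j_2^2$. So $j_1^3=j_1j_2^2=0$, which contradicts $\mu>0$.
\end{proof}

\begin{teo}\label{inv}
Let $(N,g)$ be an irreducible simply connected $2$-step nilpotent Riemannian Lie group, and let $4\le k<\dim N$. Then $N$ carries a non-zero left-invariant Killing $k$-form if and only if $k$ is odd and $N$ is a Heisenberg group. In that case the form is a multiple of $z\wedge(\dd z)^{(k-1)/2}$, where $z$ spans the center.
\end{teo}

\begin{proof}
Let $\alpha\neq0$ be such a form. By Proposition \ref{alpha0} and Corollary \ref{p0}, $J_z\alpha=0$ for all $z$. By Proposition \ref{heis}, $\dim\mz=1$. We conclude by Theorem \ref{known}(4).
\end{proof}

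\section{Arbitrary Killing forms on $2$-step nilpotent Lie groups}\label{s6}

In this section neither is $N$ assumed irreducible, nor are the forms assumed invariant. We show that the non-invariant Killing forms of degree at least $2$ come from the Euclidean factor, and deduce the full classification.

Let $\mathcal K^k(N,g)$ be the space of all Killing $k$-forms on $N$. It is finite-dimensional \cite{Se}, and $N$ acts on it by left translations. The corresponding action of $\mn$ is given, up to sign, by the Lie derivatives $\mathcal L_\xi$ along right-invariant vector fields, which we label by their values $\xi\in\mn$.

\begin{pro}\label{unip}
For $k\ge1$, the operators $\mathcal L_\xi$ on $\mathcal K^k(N,g)$ are nilpotent.
\end{pro}

\begin{proof}
Since $\mn$ is nilpotent, the complexification of $\mathcal K^k(N,g)$ is a sum of generalized weight spaces, and each of them contains a common eigenvector. Suppose that some weight is non-zero. Then there is a Killing form $e^\ell\alpha$, where $0\ne\alpha\in\Lambda^k\mn^\C$ and $\ell:N\to\C$ is a non-trivial homomorphism. Put $\lambda:=2\,\dd\ell\in\mv^\C$ and $\sigma:=\frac1{k+1}(2\dd\alpha+\lambda\wedge\alpha)$. The Killing equation becomes
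\begin{equation}\label{tw}
2\nabla_y\alpha+\lambda(y)\alpha=\iota(y)\sigma,\qquad y\in\mn.
\end{equation}
As $\lambda$ vanishes on $\mz$, equations \eqref{A} and \eqref{D} still hold, while \eqref{B} is replaced by
\begin{equation}\label{B'}
E_x\alpha_{p+1}-F_x\alpha_{p-1}+\lambda(x)\alpha_p=\iota(x)\sigma_{p+1}.
\end{equation}
We use the Hermitian product which is linear in the first argument. By \eqref{r2} and \eqref{D} we have $F_x\alpha_p=D^*(x\wedge\alpha_p)$, so for $x\in\mv$
\begin{equation}\label{pair}
\la E_x\alpha_{p+1},\alpha_p\ra=-(k-p)\la\sigma_{p+1},x\wedge\alpha_p\ra.
\end{equation}

Let $p$ be minimal with $\alpha_p\ne0$, so that $(k+1)\sigma_{p+1}=\lambda\wedge\alpha_p$. Pairing \eqref{B'} with $\alpha_p$ gives $(k-p+1)\la\sigma_{p+1},x\wedge\alpha_p\ra=\lambda(x)|\alpha_p|^2$. We take $x=e_i$, multiply by $\overline{\lambda(e_i)}$ and sum over $i$, obtaining
$$\frac{k-p+1}{k+1}\,|\lambda\wedge\alpha_p|^2=|\lambda|^2|\alpha_p|^2.$$
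This forces $p=0$. Equation \eqref{B'} then gives
\begin{equation}\label{E1}
E_x\alpha_1=-\frac k{k+1}\lambda(x)\alpha_0,
\end{equation}
and in particular $\alpha_1\ne0$.

For $x\in\mv$ we have $\nabla_xx=0$, so \eqref{tw} implies $2\nabla_x(\iota(x)\alpha)=-\lambda(x)\iota(x)\alpha$. The form $\iota(x)\alpha$ is non-zero for generic $x$, and $\nabla_x$ is skew-Hermitian. Thus $\lambda=iu$ with $0\ne u\in\mv$. By \eqref{E1},
$$b:=\la F_u\alpha_0,i\alpha_1\ra=\frac k{k+1}|u|^2|\alpha_0|^2>0.$$
We take $p=1$ and $x=u$ in \eqref{B'}, pair with $i\alpha_1$, and use \eqref{pair}. Since $\iota(u)\dd\alpha_0=-F_u\alpha_0$, the result is
$$|u|^2|\alpha_1|^2-b=k\la\sigma_2,iu\wedge\alpha_1\ra=\frac k{k+1}\big(|u\wedge\alpha_1|^2-2b\big).$$
Hence $(k+1)|u|^2|\alpha_1|^2-k|u\wedge\alpha_1|^2+(k-1)b=0$. The left hand side is positive, a contradiction.
\end{proof}

Let $P$ be the position vector field of the Euclidean factor $\R^d$. For $\Sigma\in\Lambda^{k+1}\ma$, the form $\iota(P)\Sigma$ is Killing. It satisfies $\mathcal L_\xi\iota(P)\Sigma=\iota(\xi_\ma)\Sigma$, where $\xi_\ma$ is the component of $\xi$ in $\ma$. We can now state our main result.

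\begin{teo}\label{main}
Let $(N,g)$ be a simply connected $2$-step nilpotent Lie group with a left-invariant metric and de Rham decomposition $\R^d\times N_1\times\dots\times N_s$, and let $k\ge2$. Every Killing $k$-form on $N$ is, in a unique way, the sum of a left-invariant Killing form and a form $\iota(P)\Sigma$ with $\Sigma\in\Lambda^{k+1}\ma$. Moreover,
\begin{equation}\label{dim}
\dim\mathcal K^k(N,g)=\pi_k+\binom d{k+1}+r_k.
\end{equation}
Here $\pi_k$, the dimension of the space of parallel $k$-forms, is the coefficient of $t^k$ in $(1+t)^d\prod_i(1+t^{\dim N_i})$, and $r_k$ is the number of factors $N_i$ of dimension greater than $k$ which
\begin{itemize}
\item have a bi-invariant orthogonal complex structure, if $k=2$;
\item are naturally reductive, if $k=3$;
\item are Heisenberg groups, if $k\ge5$ is odd.
\end{itemize}
For even $k\ge4$ one has $r_k=0$.
\end{teo}

\begin{proof}
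By Theorems \ref{known} and \ref{inv}, the space $\mathcal K_0$ of left-invariant Killing $k$-forms has dimension $\pi_k+r_k$. It is spanned by the forms $\theta\wedge\bigwedge_{i\in S}\vol_{\mn_i}$ and by one of the forms in Theorem \ref{known}(2)--(4) on each of $r_k$ factors. We record two consequences for $\beta\in\mathcal K_0$.
\begin{enumerate}
\item[(a)] If $\iota(z)\beta=0$ for all $z\in\mz$, then $\beta\in\Lambda^k\ma$.
\item[(b)] If $\iota(x)\beta=0$ for some $x=\sum_ix_i$ with $0\ne x_i\in\mv\cap\mn_i$ for all $i$, then $\beta\in\Lambda^k\ma$.
\end{enumerate}
Indeed, the volume form of $\mn_i$ and each of the forms in Theorem \ref{known}(2)--(4) have non-zero contraction with $x_i$ and with some $z$. No cancellation can occur, because the resulting terms have different multi-degrees with respect to $\mn_1,\dots,\mn_s$.

Let $\mathcal K':=\mathcal K_0\oplus\iota(P)\Lambda^{k+1}\ma$, which is an $\mn$-submodule of $\mathcal K^k(N,g)$. Suppose that it is proper. By Proposition \ref{unip} and Engel's theorem, there is a Killing form $\alpha\notin\mathcal K'$ such that
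$$\mathcal L_\xi\alpha=\beta_\xi+\iota(P)\Sigma_\xi\qquad\text{for all }\xi\in\mn,$$
where $\beta_\xi\in\mathcal K_0$ and $\Sigma_\xi\in\Lambda^{k+1}\ma$ depend linearly on $\xi$.

An element $y\in\ma$ is central, so $\mathcal L_y$ and $\mathcal L_\xi$ commute and $\iota(y)\Sigma_\xi=\iota(\xi_\ma)\Sigma_y$. Thus $\Sigma_\xi=0$ for $\xi\perp\ma$. On $\ma$, the tensor $\Sigma_\xi(y,y',\dots)$ is symmetric in $\xi,y$ and skew-symmetric in $y,y'$, so it vanishes too. It follows that $\mathcal L_{\xi'}\mathcal L_\xi\alpha=0$ for all $\xi,\xi'$, and hence $\beta_z=0$ for $z\in\mz$.

Let $\ell_i:N\to\R$ be the homomorphism with differential $g(e_i,\cdot)$. The form $\alpha':=\alpha-\sum_i\ell_i\beta_{e_i}$ is annihilated by all the $\mathcal L_\xi$, so it is left-invariant. The Killing equation for $\alpha$ becomes
$$\iota(y)\nabla_y\alpha'+\iota(y)\beta_y=0,\qquad y\in\mn.$$
If $y\in\mv$ or $y\in\ma\oplus\mz$, then $\nabla_yy=0$, so $\nabla_y$ commutes with $\iota(y)$. The form $\iota(y)\beta_y$ then lies both in the image and in the kernel of the skew-symmetric operator $\nabla_y$. Therefore
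\begin{equation}\label{ybeta}
\iota(y)\beta_y=0\qquad\text{for }y\in\mv\text{ and for }y\in\ma\oplus\mz.
\end{equation}

Polarizing on $\ma\oplus\mz$ and using (a), we get $\beta_y\in\Lambda^k\ma$ for $y\in\ma$. By (b), $\beta_x\in\Lambda^k\ma$ for generic $x\in\mv\cap\ma^\perp$, hence for all such $x$. Polarizing \eqref{ybeta} on $\mv$ gives $\iota(y)\beta_x=-\iota(x)\beta_y=0$ for $y\in\ma$, so $\beta_x=0$. Finally, \eqref{ybeta} on $\ma$ shows that $\beta_y=\iota(y)\Sigma$ for some $\Sigma\in\Lambda^{k+1}\ma$. Thus $\alpha=\alpha'+\iota(P)\Sigma$. Then $\alpha'$ is Killing and $\alpha\in\mathcal K'$, a contradiction. This proves the decomposition, and \eqref{dim} follows.
\end{proof}

The hypothesis $k\ge2$ cannot be dropped, since every right-invariant vector field is Killing. We end with two consequences.

\begin{cor}
Let $\Gamma\subset N$ be a cocompact lattice and $k\ge2$. Every Killing $k$-form on the compact nilmanifold $\Gamma\backslash N$ is induced by a left-invariant form. The space of these forms has dimension $\pi_k+r_k$.
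\end{cor}

\begin{proof}
The image of $\Gamma$ in $\R^d$ spans $\R^d$. So $\iota(P)\Sigma$ is $\Gamma$-invariant only for $\Sigma=0$, and we apply Theorem \ref{main}.
\end{proof}

\begin{cor}
Let $k\ge4$. A simply connected $2$-step nilpotent Lie group has a left-invariant metric with a non-parallel Killing $k$-form if and only if its Lie algebra has a direct factor which is either abelian of dimension $k+1$ or, for odd $k$, a Heisenberg algebra of dimension at least $k+2$.
\end{cor}

\begin{proof}
The condition is necessary by \eqref{dim}. Conversely, choose an inner product for which the given factor is orthogonal to a complementary ideal. Then $d\ge k+1$ or $r_k\ge1$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AD} A.~Andrada and I.~Dotti. Killing-Yano $2$-forms on $2$-step nilpotent Lie groups. arXiv:1907.03662.

\bibitem{BDS} M.L.~Barberis, I.~Dotti, and O.~Santill\'an. The Killing-Yano equation on Lie groups. {\em Classical Quantum Gravity}, 29(6), 2012.

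\bibitem{BMS} F.~Belgun, A.~Moroianu, and U.~Semmelmann. Killing forms on symmetric spaces. {\em Differential Geom. Appl.}, 24:215--222, 2006.

\bibitem{Bo} A.~Borel. Some remarks about Lie groups transitive on spheres and tori. {\em Bull. Amer. Math. Soc.}, 55:580--587, 1949. Le plan projectif des octaves et les sph\`eres comme espaces homog\`enes. {\em C. R. Acad. Sci. Paris}, 230:1378--1380, 1950.

\bibitem{dBM1} V.~del Barco and A.~Moroianu. Killing forms on $2$-step nilmanifolds. {\em J. Geom. Anal.}, 31, 2021. arXiv:1907.04562 (numbering as in the arXiv version).

\bibitem{dBM2} V.~del Barco and A.~Moroianu. Higher degree Killing forms on $2$-step nilmanifolds. {\em J. Algebra}, 563, 2020. arXiv:2002.01208 (numbering as in the arXiv version).

\bibitem{Eb} P.~Eberlein. Geometry of $2$-step nilpotent groups with a left invariant metric. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 27(5):611--660, 1994.

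\bibitem{HO} A.~Herrera and M.~Origlia. A survey on invariant conformal Killing forms on Lie groups. arXiv:2312.16601.

\bibitem{MS} D.~Montgomery and H.~Samelson. Transformation groups of spheres. {\em Ann. of Math. (2)}, 44:454--470, 1943.

\bibitem{Na} P.-A.~Nagy. Skew-symmetric prolongations of Lie algebras and applications. {\em J. Lie Theory}, 23:1--33, 2013. arXiv:0712.1398.

\bibitem{OR} C.~Olmos and S.~Reggiani. The skew-torsion holonomy theorem and naturally reductive spaces. {\em J. Reine Angew. Math.}, 664:29--53, 2012. arXiv:0811.1157.

\bibitem{Se} U.~Semmelmann. Conformal Killing forms on Riemannian manifolds. {\em Math. Z.}, 245:503--527, 2003.

\end{thebibliography}

\end{document}
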